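# Longest and Spanning Linkages in Unions of Tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph with non-negative vertex weights and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, the Heaviest Linkage problem asks for vertex-disjoint $s_i\to t_i$ paths of maximum total weight. We prove that for all fixed $k$ and $h$ it is solvable in polynomial time if the vertex set is partitioned into $h$ semicomplete subgraphs. The case $h=1$ proves a conjecture of Bang-Jensen, Manoussakis and Thomassen [*J. Algorithms* 1992]: for fixed $k$, one can find in polynomial time a Hamiltonian cycle through $k$ prescribed edges of a semicomplete digraph, if there is one. We also obtain polynomial-time algorithms for longest $s\to t$ paths in semicomplete digraphs, and for deciding the existence of a Hamiltonian $s\to t$ path in locally semicomplete digraphs. For unions of tournaments, Chudnovsky, Scott and Seymour [*J. Combin. Theory B* 2019] had solved the problem of deciding whether any linkage exists.

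## 1 Introduction

Hamiltonian problems in tournaments are a classical subject. A digraph is *semicomplete* if any two vertices are joined by an edge in at least one direction. Such a digraph always has a Hamiltonian path, and it has a Hamiltonian cycle if it is strongly connected. Prescribing the ends of the path makes the problem much harder. Building on Thomassen [18], Bang-Jensen, Manoussakis and Thomassen [4] gave a polynomial-time algorithm for finding a Hamiltonian $s\to t$ path in a semicomplete digraph, and hence a Hamiltonian cycle through one prescribed edge. They conjectured that such an algorithm exists for any fixed number of prescribed edges.

Two related questions are discussed in the monograph of Bang-Jensen and Gutin [3]. Can a *longest* $s\to t$ path of a semicomplete digraph be found in polynomial time? And does the result of [4] extend to *locally semicomplete* digraphs, in which every in-neighbourhood and every out-neighbourhood is semicomplete? To our knowledge all three problems have remained open; see Bai, Yan and Zhou [1] for recent work on the last two.

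We solve them in a common framework. A *clique* is a vertex set inducing a semicomplete digraph. An instance of **Heaviest Linkage** consists of a digraph $G$ on $n$ vertices, non-negative integer vertex weights, and pairwise disjoint terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, where $s_i=t_i$ is allowed. A *solution* is a vertex-disjoint union of $s_i\to t_i$ paths, one for each $i$. The task is to find a solution of maximum total vertex weight, or to report that there is none.

**Theorem 1.** *There is a function $f$ such that Heaviest Linkage with $k$ terminal pairs can be solved with $n^{f(h,k)}$ operations if a partition of $V(G)$ into $h$ cliques is given.*

The algorithm is deterministic, and weights are only added and compared. Particular choices of the weights and terminals give the following consequences.

- With $h=k=1$ and unit weights, we find a longest $s\to t$ path in a semicomplete digraph. With weights $0$ and $1$, we find an $s\to t$ path through an arbitrary prescribed vertex set, if one exists.
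- The conjecture of [4] holds, even for unions of $h$ cliques. Indeed, the question is trivial unless the prescribed edges form disjoint paths. Delete the inner vertices of these paths and try all their cyclic orders. For each order, ask for a solution covering all vertices that joins the end of each path to the start of the next.
- By guessing one edge, we find a longest cycle in a union of $h$ cliques, and in particular decide Hamiltonicity.
- With zero weights, we recover the polynomial-time solvability of Disjoint Paths in unions of cliques, due to Chudnovsky, Scott and Seymour [8]. Our exponent is much larger than theirs.

Applying Theorem 1 to strong components answers the remaining question.

**Corollary 2.** *It can be decided in polynomial time whether a locally semicomplete digraph has a Hamiltonian $s\to t$ path.*

Both parameters in Theorem 1 have to be bounded unless P = NP. With unbounded $h$ the problem contains Hamiltonian Path. With unbounded $k$, even deciding whether a solution exists is NP-complete on tournaments [15]. That decision problem is also W[1]-hard for the parameter $h+k$ [15], so a running time of $f(h,k)\,n^{O(1)}$ is unlikely.

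### 1.1 Our techniques

We start from the approach of Feldmann and Marx [9] to Directed Steiner Network. They show that a minimal solution for a bounded number of demands has bounded cutwidth, whatever the input graph. They then search for a narrow solution with a dynamic program whose entries store actual partial solutions. We likewise bound the number of *solution* edges that cross a cut. However, we cannot discard superfluous parts of a solution, since its vertices must stay covered. We reroute the solution instead, and it changes as the cut moves.

Throughout, $C_1,\dots,C_h$ is the given partition. Unless stated otherwise, a *constant* depends only on $h$ and $k$. The cuts are constructed in Section 3.

**Theorem 3.** *There are a constant $K$ and a polynomial-time algorithm that adds edges inside the cliques without changing the optimum, and computes for every $C\in\{C_1,\dots,C_h\}$ a sequence $\emptyset=A_0,\dots,A_\ell=C$ of subsets, with $\ell\le2|C|^2$, such that in the new digraph:*

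- *(S1) consecutive sets differ in exactly one vertex;*
- *(S2) $|A_i\setminus A_j|\le K$ whenever $i\le j$;*
- *(S3) for all $X\subseteq A_i$ and $Y\subseteq C\setminus A_i$, at most $K(|X|+|Y|)$ of the pairs $yx$ with $y\in Y$ and $x\in X$ are not edges.*

We call this sequence the *sweep* of $C$. A sweep may take vertices back, but by (S2) it is nearly monotone. A *cut* is a union of $h$ sets, one from each sweep. In Section 4 we prove that a solution can be simplified if it crosses a cut often from every unfinished clique.

**Theorem 4.** *There is a constant $d$ with the following property. Let $A\ne V(G)$ be a cut and let $L$ be a solution. Suppose that for every $C_a\not\subseteq A$, at least $d$ edges of $L$ lead from $A\cap C_a$ to $V(G)\setminus A$. Then there is a solution $L'$ with $V(L')=V(L)$ such that:*

- *(a) fewer edges leave $A$ in $L'$ than in $L$;*
- *(b) for every $a$, each edge of $E(L')\setminus E(L)$ with tail in $A\cap C_a$ has its head in $A\cap C_a$;*
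- *(c) $L'[A]$ belongs to a list that depends only on $G$, $A$ and $L[A]$. This list can be computed in polynomial time if the number of paths of $L[A]$ is bounded by a constant.*

Property (c) lets the dynamic program of Section 5 follow the rerouting without knowing the solution outside $A$. Both theorems rely on a splitting lemma, proved in Section 2, which breaks a path into many pieces with controlled ends. Section 6 derives Corollary 2.

### 1.2 Related work

**Disjoint paths.** Finding two disjoint paths is NP-complete in general digraphs [12]. In semicomplete digraphs the problem was solved for $k=2$ in [5] and for every fixed $k$ in [7]. The work closest to ours is [8]. From it we take the idea of advancing through the cliques separately, and of rerouting along a cycle of cliques that block each other. The reroutings of [7, 8] contradict minimality by dropping vertices, so they do not apply to longest or spanning solutions.

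**Layouts of tournaments.** Decompositions along small directed separations were developed by Fradkin and Seymour [13] and by Fomin and Pilipczuk [11]. Our sweeps also use such separations, but they require no bound on the directed pathwidth.

**Hamiltonicity.** Lemma 6 is a procedural form of the proof of the Gallai–Milgram theorem [14]. Adding edges without changing the answer, as in Lemma 10, is in the spirit of the Bondy–Chvátal closure [6]. For undirected graphs, Hamiltonicity is fixed-parameter tractable in the independence number [10]. Our proof needs the clique partition, and it does not cover all digraphs of bounded independence number.

### 1.3 Preliminaries

Digraphs have no loops or parallel edges, but both $uv$ and $vu$ may be present. Paths are directed and may consist of one vertex. A *path system* is a vertex-disjoint union of paths. Its *starts* and *ends* are the first and last vertices of these paths. For a path system $S$, we write $S[A]$ for the path system obtained by deleting the vertices outside $A$. An edge *leaves* $A$ if only its tail is in $A$, and *enters* $A$ if only its head is in $A$. The optimum of an instance without solutions is $-\infty$.

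A digraph is *$K$-strong* if it has more than $K$ vertices and stays strongly connected after deleting any set of fewer than $K$ vertices. The proof of Theorem 1 uses one known result.

**Theorem 5** (Thomassen [19], Guo [17]). *There is a non-decreasing function $\theta$ with the following property. If $x_1,y_1,\dots,x_r,y_r$ are distinct vertices of a $\theta(r)$-strong semicomplete digraph, where $r\ge1$, then there are vertex-disjoint $x_i\to y_i$ paths covering all its vertices.*

Thomassen proved this for tournaments. The semicomplete case follows because every $(3K-2)$-strong semicomplete digraph has a spanning $K$-strong tournament [17]; see also [3].

## 2 Merging and splitting paths

In this section $V(G)$ is partitioned into $g$ cliques, possibly empty, which we call *cells*. We fix a spanning tournament of each cell, resolving pairs of opposite edges by a fixed order of the vertices.

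**Lemma 6.** *Any system of $g+1$ paths can be turned into a system of $g$ paths on the same vertices, such that every new edge lies inside a cell. The new starts are all but one of the old starts, and the new ends are all but one of the old ends.*

*Proof.* Consider the following *token procedure* for a sequence of disjoint paths. For each path in turn, place a token on its start, and then repeat the following while two tokens share a cell. If they are on $u$ and $v$, where $uv$ is the tournament edge, set $\varphi(u)=v$ and move the token from $u$ to the next vertex of its path. If $u$ is an end, the token disappears.

At any time at most one cell holds two tokens, and none holds more. So the procedure is determined by the order of the paths. It terminates because tokens only move forward.

With $g+1$ paths, some token disappears. Let $u_1$ be the first end at which this happens. As long as $\varphi(u_i)$ is not a start, let $u_{i+1}$ be its predecessor. Write $\tau(u)$ for the time at which a token leaves $u$, with $\tau(u)=\infty$ if this never happens. At time $\tau(u_i)$ a token has already reached $\varphi(u_i)$, so $\tau(u_{i+1})<\tau(u_i)$. Thus we obtain distinct vertices $u_1,\dots,u_r$, where $\varphi(u_r)$ is a start. The vertices $\varphi(u_i)$ are distinct as well.

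Delete the edges $u_{i+1}\varphi(u_i)$ for $i<r$, and insert the edges $u_i\varphi(u_i)$ for $i\le r$. The end $u_1$ gains an outgoing edge, the start $\varphi(u_r)$ gains an incoming edge, and all other in- and out-degrees are unchanged. The value of $\tau$ does not decrease along old edges, and it strictly increases along inserted edges. Hence no cycle arises. ∎

We call this operation a *merge*. A *step* on a path system is one of the following:

- deleting an edge;
- inserting an edge of $G$ from the end of one path to the start of another;
- merging $g+1$ of the paths.

A merge may change many edges. Nevertheless, it has few possible effects on one side of a cut.

**Lemma 7.** *Let $A$ be a union of cells, and let $w$ and $s$ be fixed. Given a system $S_0$ of at most $w$ paths in $G[A]$, one can compute in polynomial time a list with the following property. If $S$ is any path system with $S[A]=S_0$, and $S'$ arises from $S$ by at most $s$ steps, then $S'[A]$ is in the list.*

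*Proof.* We treat one step and check that it increases the number of paths inside $A$ by at most one. The lemma then follows by iterating $s$ times. For deletions and insertions we simply try all edges, as well as leaving $S_0$ unchanged.

Consider a merge. Tokens arrive in $A$ only at starts of $S_0$, and at such a moment no two of the other tokens share a cell. Tokens depart from $A$ only at ends of $S_0$. Also, $u\in A$ if and only if $\varphi(u)\in A$. Hence the restriction of $\varphi$ to $A$ is produced by the token procedure on some sequence of distinct paths of $S_0$, namely in the order in which they receive their tokens.

Now consider a maximal run $u_i,\dots,u_j$ of consecutive terms lying in $A$. Its first term is an end of $S_0$, since either $i=1$ or the successor $\varphi(u_{i-1})$ of $u_i$ is outside $A$. The run continues by taking predecessors of $\varphi$-values in $S_0$, and it stops exactly when $\varphi(u_j)$ is a start of $S_0$. So the run is determined by $u_i$ and the restriction of $\varphi$ to $A$.

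These runs account for all changes inside $A$, and each inserts one more edge there than it deletes. It therefore suffices to try the at most $(w+1)^w2^w$ choices of a sequence of paths and a set of ends. ∎

The next lemma is our main combinatorial tool. Note that it is not enough to delete edges: cutting a path at the end of a marked subpath creates a start at an unmarked vertex.

**Lemma 8.** *For all $m\ge g$ there are numbers $N(g,m)$ and $s(g,m)$ with the following property. Let $R$ be a path containing $N(g,m)$ vertex-disjoint subpaths, called units. Then at most $s(g,m)$ steps turn $R$ into a system of paths $F_0,\dots,F_{m+1}$ such that:*

1. *$F_0$ starts at the start of $R$, and every other path starts at the start of a unit;*
2. *$F_{m+1}$ ends at the end of $R$, and every other path ends at the end of a unit;*
3. *every edge of the system belongs to $R$ or lies inside a cell.*

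*Proof.* Put $b=4(g+1)^2$ and $M=2b+m+2g+1$. Let $N_0=1$ and $N_\gamma=(2M+2)(N_{\gamma-1}+1)$, and set $N(g,m)=N_g$.

**Claim 9.** *There are units $U_0,\dots,U_{2M+1}$, in this order on $R$, and a set $\Gamma$ of cells with the following property. The subpath from the start of $U_0$ to the end of $U_{2M+1}$ meets only cells of $\Gamma$, and each gap strictly between $U_i$ and $U_{i+1}$ meets all cells of $\Gamma$.*

*Proof.* Take the least $\gamma$ such that some subpath contains $N_\gamma$ units and meets at most $\gamma$ cells. Then $1\le\gamma\le g$. Select $2M+2$ units of this subpath so that each gap contains $N_{\gamma-1}$ further units. By the minimality of $\gamma$, each gap meets $\gamma$ cells. ◇

For $0\le j\le M$, let the *strand* $B_j$ be the subpath from the start of $U_{2j}$ to the end of $U_{2j+1}$. Call the $M$ gaps between consecutive strands *connectors*. The parts of $R$ before $B_0$ and after $B_M$ stay attached and are never changed.

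**Merging the connectors.** Delete the $2M$ edges between strands and connectors, and merge the connectors until $g$ paths remain. The starts and ends of these paths are starts and ends of connectors. Mark the $2g$ deleted edges that enter these starts or leave these ends.

Call a strand *busy* if it is $B_0$ or $B_M$, or if it is incident with a marked edge. Call it *idle* otherwise. There are at most $2g+2$ busy strands and at least $2b+m$ idle ones.

**Opening the busy strands.** A vertex of a busy strand is an *exit* if it is the end of a unit, or if it has out-neighbours in its own cell on at least $b$ idle strands. It is an *entry* if it is the start of a unit, or if it has in-neighbours in its own cell on at least $b$ idle strands. Every idle strand meets all cells of $\Gamma$, and cells are cliques. So every vertex of a busy strand is an exit or an entry.

In a busy strand $B_j$, the end of $U_{2j}$ is an exit, and the start of $U_{2j+1}$ is a later entry. The first entry after the end of $U_{2j}$ is therefore immediately preceded by an exit. Delete the edge between these two vertices. After doing this in every busy strand, restore the marked edges.

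Each merged connector now joins a suffix of a busy strand to a prefix of a busy strand, so we have a path system. The start and the end of $R$ lie on different paths. The only ends and starts not permitted by the lemma are among the exits and entries just exposed, of which there are at most $4(g+1)$.

**Repairing the exposed vertices.** Each repair will use $g+1$ idle strands that have not been used before. At most $b$ strands are used in total, so the following choice is always possible.

Let $u$ be an exposed exit that is not the end of a unit. Choose $g+1$ unused idle strands containing out-neighbours $v_1,\dots,v_{g+1}$ of $u$ in its cell, one on each strand. If some $v_i$ is the start of its strand, insert $uv_i$. Otherwise delete the edge entering each $v_i$, and merge the $g+1$ resulting prefixes. For exactly one $i$, the former predecessor of $v_i$ ceases to be an end. Insert $uv_i$, and restore the other $g$ deleted edges.

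In both cases $u$ is no longer an end, and no new start or end remains. No cycle is formed, because from each $v_i$ the system follows its strand to the end. Exposed entries are repaired symmetrically, by merging suffixes.

Different repairs use different idle strands, so the start and the end of $R$ are still on different paths. Call these $F_0$ and $F_{m+1}$. The other paths include at least $m$ unused idle strands. Merge them until exactly $m$ remain, which is possible as $m\ge g$. Properties 1–3 hold, and the number of steps is bounded in terms of $g$ and $m$. ∎

## 3 Nearly monotone sweeps of cliques: proof of Theorem 3

We first show that highly connected parts of a clique can be made *complete*, meaning that all edges are present in both directions. Let $N=N(h+1,h+1)$ and $K=kN+\theta(kN)$.

**Lemma 10.** *Suppose that $Q\subseteq C_a$ and that $G[Q]$ is $K$-strong. Adding all missing edges inside $Q$ does not change the optimum.*

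*Proof.* The optimum cannot decrease, and we may assume that the new digraph has a solution. Among its optimal solutions, choose $L$ with the fewest edges leaving $Q$.

Suppose that a path $R$ of $L$ has $N$ edges leaving $Q$. Apply Lemma 8 with their tails as one-vertex units, and with $Q$, $C_a\setminus Q$ and the other cliques as cells. Since $Q$ is complete, we can concatenate $F_0,\dots,F_{m+1}$ using edges inside $Q$. This gives a path with the same vertices, start and end as $R$. No new edge leaves $Q$, and the edge of $R$ leaving $Q$ at the end of $F_0$ is no longer used. This contradicts the choice of $L$.

Thus $L[Q]$ consists of at most $kN$ paths. Let $Y$ be the set of vertices that form one-vertex paths of $L[Q]$. If there is no other path, then $L$ uses no added edge. Otherwise, the original digraph $G[Q\setminus Y]$ is $\theta(kN)$-strong. By Theorem 5 we can replace the other paths of $L[Q]$ by paths of that digraph which have the same starts and ends and cover $Q\setminus Y$. The result is a solution in $G$ containing $V(L)$. As weights are non-negative, it is at least as heavy as $L$. ∎

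*Proof of Theorem 3.* We construct sweeps of subsets $W\subseteq C$ recursively, beginning with $W=C$.

If $|W|\le K$ or $G[W]$ is complete, add the vertices of $W$ one at a time. Properties (S1)–(S3) are immediate. Otherwise, if $G[W]$ is $K$-strong, make it complete by Lemma 10 and restart the construction. There are at most $n^2$ restarts.

In the remaining case we find, in polynomial time, a partition $W=S\cup Z\cup T$ with $S,T\ne\emptyset$ and $|Z|<K$, and with no edge from $S$ to $T$. Since $W$ is a clique, all edges from $T$ to $S$ are present. The sweep of $W$ has three phases:

1. Follow the sweep of $S\cup Z$.
2. Remove the vertices of $Z$ one at a time.
3. Follow the sweep of $Z\cup T$, with $S$ added to each set.

Property (S1) is clear. For (S2), use induction if both sets belong to phase 1 or both belong to phase 3. Otherwise the earlier set is contained in $S\cup Z$ and the later one contains $S$, so their difference is contained in $Z$.

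For (S3), call a pair $yx$ *missing* if it is not an edge.

- In phase 1, induction bounds the missing pairs with $y\notin T$ by $K(|X|+|Y\setminus T|)$. Each $y\in T$ is in at most $|Z|$ missing pairs.
- In phase 3, induction bounds the missing pairs with $x\notin S$ by $K(|X\setminus S|+|Y|)$. Each $x\in S$ is in at most $|Z|$ missing pairs.
- In phase 2, every missing pair contains a vertex of $Z$.

In all cases the total is at most $K(|X|+|Y|)$.

Finally, the recursion for $W$ has at most $\max\{1,|W|-K+1\}$ leaves. This follows by induction, since a set that is split has more than $K$ vertices, and its two subproblems have sizes at most $|W|-1$ and total size at most $|W|+K-1$. Hence the recursion for $C$ has fewer than $2|C|$ nodes. Each node contributes at most $|C|$ changes, so $\ell\le2|C|^2$ and the construction takes polynomial time. ∎

## 4 Reducing the number of edges across a cut: proof of Theorem 4

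We now work in the digraph produced by Theorem 3. The cells are the $g=2h$ sets $C_a\cap A$ and $C_a\setminus A$. In this section put
$$N=N(2h,2h+1),\qquad N'=9hKN^2,\qquad d=kh^2N'.$$

**Finding a cycle of cliques.** For every $C_a\not\subseteq A$, the pigeonhole principle gives a clique $C_b$ and a path of $L$ with at least $hN'$ edges from $C_a\cap A$ to $C_b\setminus A$. In particular $C_b\not\subseteq A$. Following the map $a\mapsto b$, we find a cycle $a_1,\dots,a_q$ of distinct indices, where $1\le q\le h$. Subscripts are taken modulo $q$. The chosen edges from $C_{a_j}\cap A$ to $C_{a_{j+1}}\setminus A$ are said to have *colour* $j$. All coloured edges leave $A$, so they are pairwise vertex-disjoint.

**Claim 11.** *There are vertex-disjoint subpaths $R_1,\dots,R_q$ of $L$, each containing $N$ disjoint units, with the following properties. Every unit starts in $A$ and ends outside $A$. Moreover, $G$ has an edge from the end of every unit of $R_j$ to the start of every unit of $R_{j+1}$.*

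*Proof.* We first choose the subpaths greedily, as in [8]. On a path of $L$, take the shortest prefix containing $N'$ edges of some colour $j$ that has not been served yet. Call it $R_j$, remove it, and continue. Each removal destroys at most $N'$ edges of any other unserved colour. Since every colour has $hN'$ edges on one path, all colours are served.

Call an ordered pair $(e,e')$ of distinct edges *bad* if, for some $j$, the edge $e$ has colour $j$ and lies on $R_j$, the edge $e'$ has colour $j+1$ and lies on $R_{j+1}$, and $G$ has no edge from the head of $e$ to the tail of $e'$. By (S3), there are at most $2KN'$ bad pairs for each $j$.

For each $j$, independently select $2N$ of the $N'$ edges of colour $j$ on $R_j$ uniformly at random. The expected number of selected bad pairs is at most
$$h\cdot2KN'\cdot(2N/N')^2=8/9.$$
So some selection has no bad pair. If $e_1,\dots,e_{2N}$ are the selected edges of $R_j$ in order, let its $i$-th unit run from the tail of $e_{2i-1}$ to the head of $e_{2i}$. No selected edge supplies both the start of a unit and the end of a unit. Hence all required edges exist, also when $q=1$. ◇

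**Splitting and merging.** Detach each $R_j$ from the rest of $L$, and apply Lemma 8 to it with $m=2h+1$. We obtain a *first* path, a *last* path and $2h+1$ *middle* paths, all of which we give colour $j$. Merge the middle paths once, leaving $2h$ of them.

All new edges so far lie inside cells, so none of them enters or leaves $A$. Every middle path starts in $A$ and ends outside $A$. Thus, on the middle paths, the number of edges leaving $A$ equals the number of edges entering $A$ plus the number of paths. The last merge therefore strictly reduces the number of edges leaving $A$.

**Reconnecting.** By Claim 11, any first or middle path of colour $j$ can be followed by any middle or last path of colour $j+1$. For each $j$, concatenate:

- the first path of colour $j$;
- one middle path of each of the colours $j+1,\dots,j+q-1$, in this order;
- the last path of colour $j$.

This uses $q-1$ middle paths of every colour, so equally many of each colour remain. Group those into rounds with colours $2,\dots,q,1$, and insert all rounds directly after the first path of colour $1$.

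We now have disjoint paths with the same start–end pairs as $R_1,\dots,R_q$, and together they cover the same vertices. Reattaching them to the rest of $L$ gives a solution $L'$ with $V(L')=V(L)$.

The edges used for concatenation have their tails outside $A$, and all other new edges lie inside cells. This proves (a) and (b). The construction takes a constant number of steps, so (c) follows from Lemma 7. ∎

## 5 An algorithm to find heaviest linkages: proof of Theorem 1

Apply Theorem 3, and let $A^a_0,\dots,A^a_{\ell_a}$ be the sweep of $C_a$. A *position* is a vector $p=(p_1,\dots,p_h)$ with $0\le p_a\le\ell_a$. Its cut is $A(p)=\bigcup_aA^a_{p_a}$.

**States and table entries.** When one sweep takes a vertex back, it may expose a solution edge coming from another clique. To control such edges, we remember the position reached when each clique last advanced.

A *state* is a tuple $(p,r^1,\dots,r^h)$ of positions with $r^a\le p$ coordinatewise and $r^a_a=p_a$ for every $a$. In this state, an edge is *$a$-charged* if its tail is in $A(p)\cap C_a$ and its head is outside $A(r^a)$. A solution *fits* the state if it has at most $d$ $a$-charged edges for every $a$. Put $w=h(d+hK)+k$.

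**Lemma 12.** *If a solution $L$ fits $(p,r^1,\dots,r^h)$, then at most $w-k$ of its edges leave $A(p)$, and $L[A(p)]$ has at most $w$ paths.*

*Proof.* An edge leaving $A(p)$ from $C_a$ is either $a$-charged or has its head in $A(r^a)\setminus A(p)$. By (S2) the latter set has at most $hK$ vertices, and each is the head of at most one edge of $L$. This gives the first bound. Every path of $L[A(p)]$ ends at some $t_i$ or at the tail of an edge leaving $A(p)$, which gives the second. ∎

Consider a state with current position $p$, and a system $S$ of at most $w$ paths in $G[A(p)]$. The *type* of $S$ consists of:

- the set of start–end pairs of its paths;
- for each $a$, the number of its $a$-charged edges.

A *table* stores at most one system for each combination of a state and a type.

**Filling the tables.** We compute tables $T_0,\dots,T_I$, where $I=2n^2(w+1)$. The table $T_0$ contains only the empty system, in the state where all positions are zero.

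To compute $T_{i+1}$, consider each system $S$ stored in $T_i$, and let $A$ be the cut of its current position. Generate the following *candidates*:

1. $S$ itself;
2. every system obtained from $S$ by deleting one vertex;
3. every path system obtained by adding one vertex and at most two edges incident with it;
4. every path system in the list of Theorem 4(c) for $A$ and $S$.

For each state and type, $T_{i+1}$ stores a heaviest candidate that lies inside the cut of that state and has that type, if there is one. We return the largest weight of a stored system that is a solution, or $-\infty$ if there is none.

**Correctness.** The returned value is clearly at most the optimum. For the converse, assume that a solution exists. Say that $(L,\sigma)$ is *represented* in $T_i$ if $L$ is an optimal solution fitting the state $\sigma=(p,r^1,\dots,r^h)$, and $T_i$ stores $L[A(p)]$ for $\sigma$. Every optimal solution is represented in $T_0$ with the zero state.

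**Lemma 13.** *Suppose that $(L,\sigma)$ is represented in $T_i$ and $A(p)\ne V(G)$. Then some $(L^*,\sigma')$ is represented in $T_{i+1}$ such that one of the following holds:*

- *the current position of $\sigma'$ arises by increasing one coordinate of $p$ by one;*
- *$\sigma'=\sigma$, and fewer edges leave $A(p)$ in $L^*$ than in $L$.*

*Proof.* We first find a state $\sigma'$, with current position $p'$, and an optimal solution $L'$ fitting it, such that $L'[A(p')]$ is a candidate.

Suppose that for some $C_a\not\subseteq A(p)$, fewer than $d$ edges of $L$ lead from $A(p)\cap C_a$ out of $A(p)$. Obtain $p'$ by increasing $p_a$ by one. Obtain $\sigma'$ by replacing both $p$ and $r^a$ by $p'$, and let $L'=L$.

The cut changes by one vertex. This creates at most one new edge of $L$ leaving the cut, namely the outgoing edge of an added vertex or the incoming edge of a removed one. Hence $L$ has at most $d$ $a$-charged edges in $\sigma'$. For $b\ne a$, the $b$-charged edges do not change. So $L'$ fits $\sigma'$, and $L'[A(p')]$ is generated by one of the rules 1–3.

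If there is no such clique, let $L'$ be given by Theorem 4, and put $\sigma'=\sigma$. Since $A(p)\cap C_a\subseteq A(r^a)$ for every $a$, property (b) shows that no new edge is charged. So $L'$ fits $\sigma'$. By (c), its restriction to the cut is generated by rule 4. By (a), it has fewer edges leaving the cut than $L$.

In both cases, Lemma 12 shows that $L'[A(p')]$ has a type. Therefore $T_{i+1}$ stores for $\sigma'$ a system $S^*$ of the same type and at least the same weight. Replace $L'[A(p')]$ by $S^*$ in $L'$, and call the result $L^*$.

The system $S^*$ lies inside $A(p')$ and has the same start–end pairs, so $L^*$ is a solution. It is optimal because the weight has not decreased. The replacement changes neither the edges leaving the cut nor the numbers of charged edges. Thus $(L^*,\sigma')$ is as required. ∎

The first alternative occurs at most $\sum_a\ell_a\le2n^2$ times. By Lemma 12, the second occurs at most $w$ times in a row. So within $I$ rounds we reach a represented pair whose cut is $V(G)$. At that point an optimal solution is stored.

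**Runtime.** There are at most $(2n^2+1)^{h(h+1)}$ states and $n^{O(w+h)}$ types. Each stored system has at most $w$ paths, so its candidates are generated in polynomial time. Hence the optimum is computed in polynomial time for fixed $h$ and $k$.

The stored solution may use edges added by Theorem 3. To find an optimal solution in the original digraph, take a pair with $s_i\ne t_i$. For each out-neighbour $v$ of $s_i$ that belongs to no other pair, compute the optimum of the instance obtained by deleting $s_i$ and using $v$ in its place. Keep a best $v$ and repeat. This takes $O(n^2)$ computations of the optimum, and completes the proof of Theorem 1. ∎

## 6 Locally semicomplete digraphs: proof of Corollary 2

Theorem 1 combines with the usual dynamic program for acyclic digraphs [12].

**Lemma 14.** *Fix $h$, $k$ and $z$. Heaviest Linkage is solvable in polynomial time if we are given a set $Z$ of at most $z$ vertices and a partition of each strong component of $G-Z$ into at most $h$ cliques.*

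*Proof.* Guess the solution edges incident with $Z$, and the order in which each path visits its vertices in $Z$. This determines the terminal pairs of the at most $k+z$ paths that remain in $G-Z$. So we may assume that $Z=\emptyset$.

Process the strong components in topological order. Every path meets a component in at most one subpath. After each component, record for every path either that it has not started, or its most recent vertex. For each such record keep a heaviest partial solution.

To process the next component, choose which paths visit it, together with their first and last vertices in it. The first vertex of path $i$ must be $s_i$ if the path has not started, and an out-neighbour of its recorded vertex otherwise. Theorem 1 gives the best routing inside the component for this choice. There are polynomially many records and choices, and the answer is stored in the final record $(t_1,\dots,t_k)$. ∎

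*Proof of Corollary 2.* We use three known facts about locally semicomplete digraphs.

- If such a digraph is $4$-strong, it has a Hamiltonian $s\to t$ path for all $s\ne t$ [16].
- If it is weakly but not strongly connected, all its strong components are semicomplete [2, 3].
- If it is strongly connected, then deleting an inclusion-minimal set that destroys strong connectivity leaves a weakly connected digraph [2, 3].

We may assume that $s\neq t$ and that $G$ is weakly connected with at least five vertices. If $G$ is $4$-strong, the answer is yes. Otherwise, find a smallest set $Z$, possibly empty, such that $G-Z$ is not strongly connected. Then $|Z|\le3$, and the last two facts show that all strong components of $G-Z$ are cliques. Apply Lemma 14 with $h=k=1$ and unit weights, and test whether the optimum is $n$. ∎
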